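\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\E}{\mathbb E}
\newcommand{\solo}{\operatorname{solo}}

\title{\textbf{Contracting with Imperfect Commitment and Many Agents:
Canonical Contracts and Existence of Equilibrium}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When several principals contract with several agents, neither direct
mechanisms nor ordinary menus suffice, and no general theorem guarantees an
equilibrium. This paper shows that an equilibrium robust to every finite
contract exists in every environment with finitely many types and actions.
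The numbers of principals and agents, the pattern of participation, and the
degree of commitment are arbitrary. Continuation play needs only public
randomization if no two principals can share two agents, as under exclusive
dealing or common agency. Otherwise it uses private correlated signals. The
tool is a taxation principle for many agents: a contract can be replaced by a
compact menu of pairwise compatible continuation plays. With three or more
common agents, the equilibrium allocations form a nonempty polytope, and one
contract per principal supports all of them.
\end{abstract}

\section{Introduction}

A seller who posts an auction faces several buyers and several rival sellers,
and she still has decisions to take once the bids are in. A lender deals with
several borrowers, who also borrow elsewhere, and decides only later how hard
to enforce her covenants. Such markets have many principals, many agents, and
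commitment to only part of what matters.

With one agent, we know which contracts to consider. Menus suffice under full
commitment, and Han and Xiong (2026) show that menus with non-binding
recommendations suffice under imperfect commitment. With several agents a
contract is a game, whose outcome depends on what the agents know about rival
contracts and on how they coordinate their messages across principals. This
paper asks what then takes the place of a menu, and whether competition in
contracts has an equilibrium at all.

The main result is that an equilibrium always exists. Types and actions are
finite. Payoffs, correlation of types, externalities, and the pattern of
participation are unrestricted. The equilibrium survives deviations to every
contract with finitely many messages and, for a principal who can commit
fully, to every continuous contract with compact message spaces.

The difficulty is that the space of contracts has no useful compactness. Any
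fixed bound on messages gives a game with an equilibrium, but a contract with
more messages may upset it. If the bound grows, the equilibrium contracts need
not converge in a way that preserves incentives.

The second result removes this difficulty. Each continuation equilibrium can
be summarized by a \emph{record}, and records lie in a compact space. Two
records are \emph{compatible} for a principal if one rule can deter each
record's agents from pretending to be in the other. The records supported by a
contract are pairwise compatible. Conversely, every compact set of pairwise
compatible records is supported by a single contract, in which agents name a
record. These sets are the many-agent counterpart of menus, and they form a
compact space.

Can the equilibria also be described? They can when at least three agents deal
with every principal. The equilibrium allocations are then the solutions of
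finitely many linear inequalities, with one payoff threshold per principal.
The inequalities identify what imperfect commitment costs beyond obedience. A
principal can be kept as ignorant as a mediator would keep her, except that
she always learns how she would have treated each agent had he stayed silent.

\paragraph{Related Literature}

Epstein and Peters (1999) construct universal mechanisms from an infinite
hierarchy of descriptions of rival mechanisms. Peters (2001) and Martimort and
Stole (2002) reduce the one-agent problem to menus, and Carmona and Fajardo
(2009) prove existence for that problem under full commitment. Han (2023)
treats many agents whose payoffs are additively separable across principals.
Myerson (1982) gives a nonexistence example in which contracts are private and
each principal selects her preferred continuation. Attar, Campioni and Piaser
(2023) find a perfect Bayesian equilibrium in that example, and Roberson
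(2026) proves general existence in Myerson's framework with relaxed incentive
constraints. I know of no earlier existence theorem for publicly posted
contracts with several agents and general payoffs, even under full commitment.
The final limit argument here is that of Simon and Zame (1990). What is new is
the compact contract space to which it applies.

Letting agents name the play to be followed is the idea of Yamashita (2010),
who uses majority rule among three or more agents; see also Peters and
Troncoso-Valverde (2013). Attar, Campioni, Mariotti and Piaser (2021) show
that the resulting folk theorem can fail when participation is endogenous.
Attar, Campioni, Mariotti and Pavan (2025) show that it can fail when contracts
make private disclosures, and they derive a canonical game for that case.
Compatibility replaces majority rule when a principal may hear from only one
or two agents. Theorem~\ref{thm:poly} allows disclosures and gives the
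equilibrium set when continuation play may be correlated.

On imperfect commitment, Bester and Strausz (2001) obtain a revelation
principle for one agent, and Bester and Strausz (2000) show that it fails for
two. Bester and Strausz (2007) and Doval and Skreta (2022) place a
communication device between agent and principal. Here, as in Han and Xiong
(2026), a principal reads every message sent to her.

The proofs borrow several tools. From graph theory come weak regularity (Frieze
and Kannan, 1999), limits along refining partitions (Lov\'asz and Szegedy,
2006), and counting in linear hypergraphs (Kohayakawa et al., 2010). From
cryptography come private simultaneous messages (Feige, Kilian and Naor, 1994)
and symmetric polynomial keys (Blom, 1985). The leak caused by silence
resembles the residual function of Halevi, Lindell and Pinkas (2011). Replacing
a mediator by correlation and talk follows Forges (1990) and Vida and Forges
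(2013).

Section~\ref{sec:ex} gives examples and Section~\ref{sec:model} the model.
Section~\ref{sec:tax} states the taxation principle, Section~\ref{sec:exist}
the existence theorem, and Section~\ref{sec:three} the characterization.

\section{Examples}\label{sec:ex}

\subsection{Example 1: Competing Sellers with Discretionary Service}

Sellers post rules that assign goods and prices from finite sets. Each buyer
visits one seller, as in McAfee (1993), and each seller chooses a service level
after reading her visitors' messages. A seller may have one visitor, or two who
disagree about the state of the market, so majority rule is unavailable. Her
rule must handle these events in every continuation game at once.

\subsection{Example 2: Two Principals Who Share Two Agents}

Each principal asks two agents for strings in $\{0,1\}^N$ and sets her binary
action equal to their inner product modulo two. Suppose each agent draws a
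uniform string and sends it to both principals. The two actions then coincide,
although an agent with a nonzero string cannot predict them. If he sends two
different nonzero strings, they become independent. As $N$ grows, each contract
on its own looks like a fair coin. Replacing the contracts by coins loses the
correlation and can destroy the equilibrium. A limit contract must keep both
the correlation and each agent's ability to break it.

\subsection{Example 3: What Silence Reveals}

There are three agents and one principal. Agent 1 knows which of two files
$\theta_1\in\{1,2\}$ is relevant. Agent 2 knows their contents
$\theta_2=(b_1,b_2)\in\{0,1\}^2$. These types are independent and uniform, and
agent 3 is uninformed. The contract issues a finding $x=(k,b)$. Agent 1 loses
one unit if the finding is accurate, meaning $b=b_k$, and the other agents are
indifferent. The principal may then guess $\theta_2$, earning $1$ if right and
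$-2$ if wrong, or pass and earn $0$.

A mediator could implement $x=(\theta_1,b_{\theta_1})$ followed by a pass. No
contract can. If agent 1 sends a fixed message regardless of his type, the
finding must remain accurate, or he would do so. The principal can compute that
hypothetical finding from the other messages. Half the time it concerns the
other file, and she then guesses.

\section{A Model of Imperfect Commitment with Many Agents}\label{sec:model}

\subsection{Environment}

There are finite sets $I$ of agents and $J$ of principals. Agent $i$ has a type
in a finite set $\Theta_i$. The prior $\mu$ on $\Theta=\prod_i\Theta_i$ gives
each type positive probability. Agent $i$ makes a choice $e_i$ from a finite
set $E_i$. This choice may include hidden effort, and it determines the set
$P_i(e_i)\subseteq J$ of principals he approaches. The \emph{audience} of
principal $j$ is $S_j(e)=\{i:j\in P_i(e_i)\}$.

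Principal $j$ takes a contractible action $x_j\in X_j$ and a discretionary
action $y_j\in F_j(x_j)\subseteq Y_j$. These sets are finite and nonempty. Let
$A_j$ be the set of feasible pairs $a_j=(x_j,y_j)$. She has \emph{full
commitment} if every $F_j(x_j)$ is a singleton. Payoffs $u_i(a,e,\theta)$ and
$v_j(a,e,\theta)$ are arbitrary. An \emph{allocation} $z$ maps $\Theta$ to
lotteries over $(a,e)$, and $V_j(z)$ is $j$'s expected payoff from it.

The environment is \emph{sparse} if $|S_j(e)\cap S_l(e)|\le1$ for all $e$ and
all $j\ne l$. Exclusive dealing, competing teams, and common agency with one
agent are all sparse.

\subsection{Contracts and continuation play}

A \emph{contract} $G_j$ has a standard Borel message space $M_{ij}$ for each
agent, identified with a Borel subset of the Hilbert cube. For each
$S\subseteq I$ it has a Borel rule $G_{j,S}:\prod_{i\in S}M_{ij}\to\Delta(X_j)$.
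Contracts are posted simultaneously and publicly. Each agent then chooses $e_i$
and sends a private message to each principal he approaches. Principal $j$
observes her audience, its messages, and the realized $x_j$, and chooses $y_j$.
The lotteries of different contracts are independent.

A pair $(x_j,y_j)$ is \emph{justifiable} at audience $S$ if, given $x_j$, the
action $y_j$ is optimal for some belief about $(a_{-j},e,\theta)$ with
$S_j(e)=S$. Let $A_j^S$ be the set of such pairs, with $A_j^S=A_j$ if audience
$S$ cannot occur.

\begin{definition}[continuation equilibrium]
A continuation equilibrium of a contract profile consists of a random device,
independent of $\theta$, that sends each player a private signal, and of Borel
strategies that form a Bayesian equilibrium in which principals choose
justifiable pairs after every history. It is \emph{uncorrelated} if the signals
are independent. It is \emph{public} if it is a commonly observed lottery over
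uncorrelated equilibria.
\end{definition}

The device receives no reports, so it is not a mediator. Off the path a
principal's belief about her rivals' actions is unrestricted, much as in the
private-contracting model of Han and Xiong (2026). This freedom is immaterial
under full commitment, and whenever her ranking of discretionary actions does
not depend on those actions.

\subsection{Robust equilibrium}

With two agents, some contracts leave no continuation equilibrium; an integer
game is an example. Some restriction on deviations is therefore needed.

\begin{definition}[ordinary contract]
A contract of principal $j$ is ordinary if its message spaces are finite, or if
$j$ has full commitment, the message spaces are compact, and the rules are
continuous.
\end{definition}

Every profile of ordinary contracts has an uncorrelated continuation
equilibrium. To see this, confine principals to justifiable pairs. Pure
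strategy sets are then compact and payoffs continuous, so Glicksberg's (1952)
theorem applies. The restriction is harmless because on-path best replies are
justifiable.

\begin{definition}[robust equilibrium]
A robust equilibrium consists of contract spaces $\mathcal G_j$ that contain all
ordinary contracts, a continuation equilibrium for every profile in
$\prod_j\mathcal G_j$, and independent mixed strategies over the
$\mathcal G_j$ that form a Nash equilibrium given this continuation play.
\end{definition}

Induced allocations must be measurable, so that the expectations exist. As
usual in this literature, a deviating principal does not select the
continuation that follows her deviation.

\section{The Taxation Principle with Many Agents}\label{sec:tax}

\subsection{Menus of records}

A record describes the play of a continuation game. It lists the agents'
choices, the principals' responses on the path, and their responses to
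countably many test messages, called anchors. The anchors are chosen so that,
even in a limit of ever larger contracts, deterring them deters every message.
Appendix~\ref{app:rec} constructs a compact metric space $\R$ of records, which
depends on the environment, and a continuous map $r\mapsto z_r$ from records to
allocations.

Suppose agents are asked to name the record in force. A principal who hears
from three or more can identify a lone dissenter. A principal who hears from two
who disagree cannot, so her rule must deter either of them from having lied. A
lone visitor must not gain by naming another record. Appendix~\ref{app:glue}
turns these requirements into a closed symmetric relation on $\R$, called
\emph{$j$-compatibility}.

\begin{definition}[menu]
A menu for principal $j$ is a nonempty compact set $C\subseteq\R$ in which any
two records, distinct or not, are $j$-compatible.
\end{definition}

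Because compatibility is closed, the menus form a compact space in the
Hausdorff metric.

\begin{theorem}\label{thm:tax}
\begin{enumerate}
\item[(a)] Every contract $G_j$ that appears in some uncorrelated continuation
equilibrium has a menu $C(G_j)$. Every uncorrelated continuation equilibrium of
a profile $G$ induces $z_r$ for some $r\in\bigcap_jC(G_j)$.
\item[(b)] Every menu $C$ for $j$ has a canonical contract $G_j^C$ with the
following property. Suppose each principal $j$ offers either a canonical
contract $G_j^{C_j}$ or an ordinary contract with menu $C_j$. Then for every
$r\in\bigcap_jC_j$ some continuation equilibrium induces $z_r$.
\item[(c)] In a sparse environment the canonical contracts can be chosen so that
the equilibria in (b) are uncorrelated.
\end{enumerate}
\end{theorem}

Two features matter. A canonical contract depends only on its owner's menu, so
it need not describe rival contracts, and there is no infinite regress. And
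compatibility is checked pair by pair, so it survives limits. With one agent,
the contract in (c) lets him choose a lottery over contractible actions and
attach a message that guides the discretionary action. This is a menu with
recommendations.

\subsection{Canonicality}

\begin{corollary}
Consider a robust equilibrium in which principals use pure strategies and all
continuation equilibria are public. Its allocation also arises in a robust
equilibrium in which every principal offers a canonical contract.
\end{corollary}

\begin{proof}
Let $G$ be the equilibrium profile. Give principal $j$ the ordinary contracts
and $G_j^{C(G_j)}$. Each new profile corresponds to an old one. By
Theorem~\ref{thm:tax}(a), the old allocation is an average of allocations $z_r$
with $r$ in the intersection of the menus. By Carath\'eodory's theorem it is a
finite average, and Theorem~\ref{thm:tax}(b) reproduces it. All payoffs are
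unchanged.
\end{proof}

\section{Existence of Equilibrium}\label{sec:exist}

\paragraph{Main result.}

\begin{theorem}\label{thm:exist}
Every environment has a robust equilibrium, in which principals randomize over
canonical contracts. If the environment is sparse, all continuation equilibria
can be taken to be public. In either case, the equilibrium allocation is a limit
of equilibrium allocations of games with finitely many ordinary contracts and
uncorrelated continuation play.
\end{theorem}

The proof, in Appendix~\ref{app:exist}, lets principals choose among more and
more ordinary contracts and passes to the limit in the space of menus.
Theorem~\ref{thm:tax} turns the limit back into contracts and continuation play.
Every deviation within the contract space is deterred, including deviations to
other canonical contracts.

\paragraph{Interpretation.}

The second sentence covers Example 1, and more generally exclusive
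participation as in Epstein and Peters (1999), with the usual public
randomization. The third explains the role of private signals elsewhere. The
equilibrium uses them only to reproduce, in the limit, correlation that agents
generate for themselves in Example 2.

\section{Three or More Common Agents}\label{sec:three}

\paragraph{Model.}

Suppose $|I|\ge3$, each $E_i$ is a singleton, and every agent approaches every
principal. Let $\Theta^+$ be the set of report profiles in
$\prod_i(\Theta_i\cup\{\varnothing\})$ with at most one blank $\varnothing$. A
\emph{plan} $\pi$ is a list of maps $\pi_j:\Theta^+\to A_j^I$. Principal $j$'s
\emph{star} at $\theta$ is
\[
\pi_j[\theta]=\bigl(\pi_j(\theta),\,(\pi_j(\varnothing,\theta_{-i}))_{i\in I}\bigr).
\]
It lists her action and her response to each agent's silence.

Consider distributions $q$ over plans that satisfy two sets of constraints.
First, for every $i$, $\theta_i$, and reports
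$(t_j)_{j\in J}\in(\Theta_i\cup\{\varnothing\})^J$,
\begin{equation}\label{IC}
\sum_{\pi,\theta_{-i}}q(\pi)\mu(\theta)
\bigl[u_i(\pi(\theta),\theta)-u_i\bigl((\pi_j(t_j,\theta_{-i}))_{j},\theta\bigr)\bigr]\ge0.
\end{equation}
Second, for every $j$, every star $s$ with first entry $(x,y)$, and every
$y'\in F_j(x)$,
\begin{equation}\label{OB}
\sum_{(\pi,\theta):\,\pi_j[\theta]=s}q(\pi)\mu(\theta)
\bigl[v_j(\pi(\theta),\theta)-v_j\bigl((x,y'),\pi_{-j}(\theta),\theta\bigr)\bigr]\ge0.
\end{equation}
The allocations induced by such $q$ form a polytope $\Z$.

For an ordinary contract $G_j$, let $g_j(G_j)$ be the infimum of $j$'s payoff
over all rival contracts and continuation equilibria. Appendix~\ref{app:poly}
shows that the infimum is attained, and that it is the value of a finite linear
program when $G_j$ is finite. Let $g_j$ be the supremum of $g_j(G_j)$ over
ordinary contracts.

Contracts may also be allowed to make \emph{disclosures}. Before messages are
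sent, such a contract draws a private signal for each agent from an announced
joint distribution. Its owner sees these signals and its rule may depend on
them. It is ordinary if there are finitely many signals and it is ordinary for
each draw. Allowing disclosures can only raise $g_j$.

\paragraph{Main result.}

\begin{theorem}\label{thm:poly}
Each principal has a contract $G_j^*$, depending only on $I$, $X_j$ and $Y_j$,
for which the following hold, with or without disclosures.
\begin{enumerate}
\item[(a)] An allocation arises in a continuation equilibrium of some contract
profile if and only if it lies in $\Z$. It then arises under $G^*$.
\item[(b)] The set of robust equilibrium allocations is the nonempty polytope
\[
\{z\in\Z:\ V_j(z)\ge g_j\text{ for all }j\}.
\]
Each of them arises in a robust equilibrium in which every $j$ offers $G^*_j$.
\end{enumerate}
\end{theorem}

The constraints differ from a mediator's in two ways. In \eqref{IC} an agent can
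tell different principals different things, or nothing. In \eqref{OB} a
principal must obey after seeing her whole star, and Example 3 shows that this
restriction has force. It has none for a single principal who can punish silence
without using information.

\begin{corollary}
Suppose there is one principal and $\mu$ has full support. Suppose that for each
agent there is a lottery over $A_1^I$ that none of his types prefers to $z$.
Then $z\in\Z$ if and only if $z$ is a truthful and obedient direct mechanism in
the sense of Myerson (1982).
\end{corollary}

\begin{proof}
Constraints \eqref{IC} and \eqref{OB} imply truthfulness and obedience.
Conversely, draw all entries of the plan independently, using $z(\theta)$ at
$\theta$ and agent $i$'s lottery at his blanks. Blanks are then unprofitable and
uninformative.
\end{proof}

\section{Conclusion}

With many agents, a menu of actions gives way to a menu of pairwise compatible
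plays. That space is compact, and competition in contracts has an equilibrium
whatever the principals can commit to. With three or more common agents, the
equilibrium allocations are described by linear inequalities.

Three questions remain. I do not know whether private signals can be dispensed
with outside sparse environments. The thresholds $g_j$ are suprema over
contracts, and no closed form is claimed for them. Finally, the proofs use
finite types and private messages, whereas Han and Xiong (2026) allow general
types and public messages for their single agent.

\appendix
\begin{center}{\Large\textbf{Appendix}}\end{center}

\noindent Appendix A constructs records, and Appendix B defines compatibility and
proves Theorem~\ref{thm:tax}(a). Appendices C and D prove parts (b) and (c).
Appendices E and F prove Theorems~\ref{thm:exist} and~\ref{thm:poly}.

Measures carry the weak topology. Two standard facts are used without comment.
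A continuous surjection between compact metric spaces has a Borel right inverse.
Conditional distributions can be chosen jointly Borel in the conditioning
variable and the underlying measure (Bertsekas and Shreve, 1978, Chapter 7).

\section{Records}\label{app:rec}

\paragraph{Blocks and views.}

Fix any contract profile and an uncorrelated continuation equilibrium. Represent
agent $i$'s behavior by a random pure strategy
$(e_i(t),(m_{ij}(t))_j)_{t\in\Theta_i}$, with a fixed message for principals he
does not approach. These strategies are independent across agents. Let
$f_{j,S}(m_S)\in\Delta(A_j^S)$ be the lottery generated by $j$'s contract and
strategy. If $S$ cannot occur, complete the contract's lottery by any fixed
feasible choice of $y_j$.

For each $j$ and $T\subseteq I$, the \emph{block} $\beta_{j,T}$ is a function of
$m_T$ with these coordinates:
\begin{enumerate}
\item the on-path lottery $f_{j,T}(m_T)$;
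\item the lotteries $f_{j,T\cup\{i\}}(m_T,b^p_{ij})$ for $i\notin T$ and
$p\ge1$, where the \emph{anchors} $b^p_{ij}\in M_{ij}$ are chosen below;
\item if $T=\{i\}$, the message $m_i$ itself and \emph{labels}
$c^n_{ij}(m_i)\in\{1,\dots,L_n\}$, $n\ge1$, also chosen below.
\end{enumerate}
The \emph{view} $\zeta_{j,T}=(\beta_{j,T'})_{T'\subseteq T}$ lies in a compact
metric product space $Z_{j,T}$. Write $\zeta_{j,T}(\theta_T)$ for the view at the
messages of types $\theta_T$. Let $\rho_{j,T}$ be its law when $\theta_T$ is
uniform and independent of the strategies. Subscripts $\{i\}$ are written $i$.

A \emph{row} for $(i,j)$ is a family $w=(w_T)_{T\subseteq I\setminus\{i\}}$ of
kernels $w_T:Z_{j,T}\to\Delta(A_j^{T\cup\{i\}})$. It describes $j$'s response
when $i$ joins audience $T$. Identify it with the measures
$\rho_{j,T}\otimes w_T$. Each message $m$ has the row
$w_T=f_{j,T\cup\{i\}}(\cdot,m)$. The row $w^p$ of anchor $p$ is a coordinate of
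the view.

Fix once and for all continuous functions $h^n_{j,T}:Z_{j,T}\to[-1,1]$ with dense
linear span, such that $h^n_{j,T}$ involves no anchor or label numbered $n$ or
higher. The $n$th \emph{moment vector} of a row is
\[
\mathbf m_n(w)=\Bigl(\int h^{n'}_{j,T}(\zeta)\,w_T(a\mid\zeta)\,
d\rho_{j,T}(\zeta)\Bigr)_{n'\le n,\;T,\;a}.
\]
It lies in a cube whose dimension does not depend on the contracts. Give the cube
the supremum norm.

\paragraph{Choice of anchors and labels.}

Fix for each contract a dense sequence in each $M_{ij}$. At stage
$n=1,2,\dots$, do the following for all $(i,j)$.

First, append the $n$th term of the dense sequence to the anchors. Then append
further anchors until every message has a moment vector $\mathbf m_n$ within
$1/n$ of that of some anchor. These vectors involve only coordinates defined at
earlier stages. Since a cube is totally bounded, we may pad by repetition so that
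the number of anchors after stage $n$ is a constant $N_n\ge n$, the same for all
equilibria.

Second, choose the labels $c^n_{ij}$. For each real lottery coordinate $g$ of a
block $\beta_{j,T}$, let $g^n$ be its conditional expectation under $\rho_{j,T}$
given the first $n$ labels of the members of $T$. We require, for every $g$
defined so far and all Borel $|\psi_i|\le1$,
\begin{equation}\label{reg}
\Bigl|\int(g-g^n)\prod_{i\in T}\psi_i(m_i)\,d\rho_{j,T}\Bigr|\le1/n .
\end{equation}
This is the weak regularity lemma, and $L_n$ can be the same for all equilibria.
Indeed, a violation is witnessed by functions $\psi_i=\pm1$. Splitting cells by
their signs raises $\sum_g\|g^n\|_2^2$ by at least $1/n^2$, which can happen only
boundedly often. The labels are used only in Appendix~\ref{app:sparse}.

\paragraph{The space of records.}

A \emph{record} of the equilibrium is the law of
\[
\omega=\bigl((e_i(t))_{i,t},\ (\beta_{j,T}(\theta_T))_{j,T,\theta_T}\bigr).
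\]
Let $\R$ be the closure of the set of all such laws, over all contract profiles,
uncorrelated equilibria, and admissible choices above. It is compact.

Under any $r\in\R$, \emph{on-path play} at $\theta$ draws $\omega\sim r$, sets
$e=e(\theta)$, and draws each $a_j$ independently from the on-path lottery in
$\beta_{j,S_j(e)}(\theta_{S_j(e)})$. This defines $z_r$, which is continuous in
$r$. So are $\rho^r_{j,T}$ and the anchor rows $w^p$. Agent $i$'s information is
$\eta_i=(e_i(t),\zeta_{j,i}(t))_{t,j}$. Define
\[
D_{ij}(r)=\Bigl\{\text{rows }w:\
\operatorname{dist}\bigl(\mathbf m_n(w),
\operatorname{conv}\{\mathbf m_n(w^p):p\le N_n\}\bigr)\le1/n\ \text{ for all }n\Bigr\}.
\]
In the record of an equilibrium, $D_{ij}(r)$ contains the row of every message.

A \emph{deviation} of type $\theta_i$ consists of a choice $e_i'$ and, for each
$j\in P_i(e_i')$, either a report $t_j\in\Theta_i$ or a row $w_j$. Let $T$ be the
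set of other agents who approach $j$. A report makes $j$ play the on-path lottery
for $T\cup\{i\}$ at $(\theta_T,t_j)$. A row makes her play
$w_{j,T}(\zeta_{j,T}(\theta_T))$. A principal he does not approach plays the
on-path lottery for $T$. Let $\Gamma(\omega)$ be his gain over on-path play,
averaged over $\theta_{-i}$.

\begin{lemma}\label{lem:rec}
Let $r\in\R$.
\begin{enumerate}
\item[(a)] Each $\beta_{j,\emptyset}$ is nonrandom, and $\eta_i$ is independent
of the collection of coordinates of $\omega$ not indexed by a type of $i$.
\item[(b)] $D_{ij}(r)$ is convex, contains the anchor rows, and lies in their
weak$^*$ closed convex hull in $\prod_TL^\infty(\rho^r_{j,T})$. The
correspondence $D_{ij}$ has a compact graph.
\item[(c)] For almost every $\eta_i$, we have $\E_r[\Gamma\mid\eta_i]\le0$
simultaneously for all deviations whose rows lie in the sets $D_{ij}(r)$.
\item[(d)] In on-path play, $y_j$ is optimal for $j$ given her audience $S$, the
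view $\zeta_{j,S}(\theta_S)$, and the realized pair $(x_j,y_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) These properties hold in records of equilibria and survive weak limits.

(b) Moments are continuous in $(r,w)$, so the graph is closed, and convexity is
clear. Anchor rows belong to $D_{ij}(r)$ in records of equilibria, hence in all
records. If $w\in D_{ij}(r)$, some convex combinations of anchor rows have all
moments converging to those of $w$. They are bounded and the $h^n$ span a dense
subspace of $L^1$, so they converge weak$^*$.

(c) Countably many deviations use only reports and anchor rows. For each of them
$\Gamma$ is continuous in $\omega$. In the record of an equilibrium,
$\E[\phi(\eta_i)\Gamma]\le0$ for every continuous $\phi\ge0$, because almost every
pure strategy is a best reply. This inequality passes to $\R$.

Hence for almost every $\eta_i$ all these conditional gains are nonpositive. By
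(a), we may also assume that, given $\eta_i$, the views $\zeta_{j,T}(\theta_T)$
with $i\notin T$ have their unconditional laws. These laws have densities at most
$|\Theta|$ with respect to $\rho^r_{j,T}$. For such $\eta_i$, the conditional gain
is affine and weak$^*$ continuous in each row separately. By (b) we can replace
anchor rows by arbitrary elements of $D_{ij}(r)$, one principal at a time.

(d) Fix $S$, $(x,y)$, $y'\in F_j(x)$, and a continuous $\phi\ge0$. Multiply $j$'s
gain from playing $y'$ in place of $y$ by $\phi(\zeta_{j,S}(\theta_S))$ and by the
indicator that her audience is $S$ and her pair is $(x,y)$. The expectation is
continuous in $r$. It is nonpositive in records of equilibria, where the view is a
function of the messages she receives.
\end{proof}

\section{Compatibility and the Proof of Theorem~\ref{thm:tax}(a)}\label{app:glue}

We use the following \emph{averaging principle}. Let $s$ be a Borel map from a
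compact metric space with a probability $\rho$ into a compact convex metrizable
set of tuples of measures. Let $D$ be a closed convex subset of that set. Then
$s\in D$ almost everywhere if and only if $\int hs\,d\rho/\int h\,d\rho\in D$ for
every continuous $h>0$. This holds because $D$ is cut out by countably many
continuous affine inequalities.

Fix $j$. The \emph{short row} of $w$ consists of the $X_j$-marginals of
$w_\emptyset$ and of the kernels $w_k$, $k\ne i$. Let $D^\circ_{ij}(r)$ be the set
of short rows of $D_{ij}(r)$. It is convex, and $D^\circ_{ij}$ has a compact
graph. For $\xi\in Z_{j,i}$, let $\solo(\xi)$ be the $X_j$-marginal of its on-path
lottery for audience $\{i\}$.

Records $r,r'$ are \emph{$j$-compatible} if they give the empty audience the same
lottery over $X_j$, and there are kernels
$K_{ik}:Z_{j,i}\times Z_{j,k}\to\Delta(X_j)$, $i\neq k$, such that
\begin{align}
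\bigl(\solo(\xi),(K_{ik}(\xi,\cdot))_{k\ne i}\bigr)&\in D^\circ_{ij}(r')
&&\text{for all }i\text{ and }\rho^r_{j,i}\text{-a.e. }\xi,\label{c1}\\
\bigl(\solo(\xi'),(K_{ik}(\cdot,\xi'))_{i\ne k}\bigr)&\in D^\circ_{kj}(r)
&&\text{for all }k\text{ and }\rho^{r'}_{j,k}\text{-a.e. }\xi'.\label{c2}
\end{align}
Transposing the kernels shows that the relation is symmetric. Identify $K_{ik}$
with the measure $\rho^r_{j,i}\otimes\rho^{r'}_{j,k}\otimes K_{ik}$. The weighted
averages of the left sides of \eqref{c1} and \eqref{c2} are continuous in
$(r,r',K)$. By the averaging principle, the admissible triples $(r,r',K)$ form a
compact set. So compatibility is closed, and $K^{r,r'}$ can be chosen Borel in
$(r,r')$.

\begin{proof}[Proof of Theorem~\ref{thm:tax}(a)]
Let $C(G_j)$ be the closure of the set of records of uncorrelated equilibria in
which $j$ offers $G_j$, whatever her rivals offer. Take two such records. Let
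$K_{ik}(\xi,\xi')$ be $G_{j,\{i,k\}}$ evaluated at the message coordinates of
$\xi$ and $\xi'$. The left sides of \eqref{c1} and \eqref{c2} are then short rows
of messages, so both conditions hold. By closedness, $C(G_j)$ is a menu. A record
of an equilibrium of $G$ lies in every $C(G_j)$ and has the same allocation.
\end{proof}

Conditions \eqref{c1} and \eqref{c2} allow null sets that depend on the pair of
records, whereas a contract must deter every message in every record. The next
lemma closes this gap. For a menu $C$, let $\Lambda_i$ be the closed set of
lotteries that are the first entry of a short row in $D^\circ_{ij}(r)$ for every
$r\in C$. A \emph{claim} of agent $i$ is a pair $c=(r,\xi)\in C\times Z_{j,i}$ with
$\solo(\xi)\in\Lambda_i$. Write $\solo(c)=\solo(\xi)$.

\begin{lemma}[gluing]\label{lem:glue}
For each $r\in C$, the pair $(r,\xi)$ is a claim for $\rho^r_{j,i}$-almost every
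$\xi$. There are Borel pair rules $H_{ik}(c_i,c_k)=H_{ki}(c_k,c_i)\in\Delta(X_j)$
and Borel rows $w(r,c_i)\in D_{ij}(r)$ such that, for every $r\in C$ and every
claim $c_i$, the short row of $w(r,c_i)$ is
\begin{equation}\label{short}
\bigl(\solo(c_i),\ (H_{ik}(c_i,(r,\cdot)))_{k\ne i}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For each $r'\in C$, condition \eqref{c1} puts the support of the law of
$\solo(\xi)$ inside the closed set of first entries of $D^\circ_{ij}(r')$. So the
support lies in $\Lambda_i$, which is the first assertion.

Define a provisional symmetric rule by
\[
\widetilde H_{ik}\bigl((r,\xi),(r',\xi')\bigr)
=\tfrac12K^{r,r'}_{ik}(\xi,\xi')+\tfrac12K^{r',r}_{ki}(\xi',\xi).
\]
Call $c_i$ \emph{good against} $r$ if \eqref{short}, computed with $\widetilde H$,
lies in $D^\circ_{ij}(r)$. This is a Borel property. By \eqref{c1}, \eqref{c2} and
convexity, for all $r,r'\in C$ and all $k$, the claim $(r,\xi)$ is good against
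$r'$ for $\rho^r_{j,k}$-almost every $\xi$.

Choose a Borel short row $s(r,c_i)\in D^\circ_{ij}(r)$ with first entry
$\solo(c_i)$. Let $c_i=(r_i,\xi_i)$ and $c_k=(r_k,\xi_k)$. If $c_i$ is not good
against $r_k$ while $c_k$ is good against $r_i$, set
$H_{ik}(c_i,c_k)=s(r_k,c_i)_k(\xi_k)$. Treat the mirror case symmetrically, and
otherwise set $H=\widetilde H$.

Fix $c_i$ and $r$. Almost every partner $(r,\xi_k)$ is good against $r_i$. Hence
\eqref{short} equals the provisional short row if $c_i$ is good against $r$, and
equals $s(r,c_i)$ otherwise. In both cases it lies in $D^\circ_{ij}(r)$. A Borel
right inverse of the map from rows to short rows, on the graph of $D_{ij}$, gives
$w(r,c_i)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:tax}(b)}\label{app:real}

\subsection{Certificates}

Let agent $i$ have a finite report set $R_i$. The \emph{data} consist of a
\emph{face} $\varphi_i(t)$ for each $i$ and $t\in R_i$, and a \emph{secret}
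$s_T(t_T)$ for each $T$ with $|T|\ge2$ and each $t_T$. All are random elements of
standard Borel spaces.

\begin{lemma}\label{lem:cert}
From the data, a device can generate a key $\Phi$ and certificates $\kappa_i(t)$,
each displaying its face, with the following properties.
\begin{enumerate}
\item[(a)] Given his faces, agent $i$'s certificates are independent of the data.
\item[(b)] A fixed Borel rule recovers $s_T(t_T)$ from $(\kappa_i(t_i))_{i\in T}$.
Given the data, the law of $(\Phi,(\kappa_i(t_i))_{i\in S})$ depends only on the
faces $(\varphi_i(t_i))_{i\in S}$ and the secrets $(s_T(t_T))_{T\subseteq S}$, and
not otherwise on $t_S$.
\item[(c)] Fixed Borel tests check two messages against each other, and one message
against $\Phi$. Certificates pass all tests. Suppose $i$ composes a message from
his certificates, the data, and independent randomness. Unless it is one of his
certificates, it almost surely fails against $\Phi$ and against every certificate
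of every other agent.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $R_i$ with a cyclic group, draw independent uniform shifts $\delta_i$, and
give report $t$ the \emph{index} $t+\delta_i$. Encode secrets in the circle
$\mathbb R/\mathbb Z$ by a Borel injection. For each $T$ and each index profile
$\iota_T$, split the code of $s_T(\iota_T-\delta_T)$ into shares, one for each
member of $T$. The shares are uniform subject to summing to the code, and different
splits are independent.

The \emph{body} of $\kappa_i(t)$ contains the face, the index, $i$'s shares for all
$(T,\iota_T)$ with $\iota_i=t+\delta_i$, and an independent uniform number, the
\emph{salt}. Encode the body injectively as a real number $\alpha$. Let
$d=\max_i|R_i|$. Let $\Phi$ be a symmetric polynomial in two variables, of degree at
most $d$ in each, with independent standard normal free coefficients. The
certificate is the body together with the polynomial $\Phi(\alpha,\cdot)$.

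A proper subset of the shares of a secret is independent and uniform. One agent
never holds all shares of a secret. The certificates $(\kappa_i(t_i))_{i\in S}$
contain all shares exactly for the secrets $s_T(t_T)$ with $T\subseteq S$. Indices
are uniform. This proves (a) and (b).

Messages $(\alpha,P)$ and $(\alpha',P')$ pass against each other if
$P(\alpha')=P'(\alpha)$. A message passes against $\Phi$ if $P=\Phi(\alpha,\cdot)$.
Let $(\alpha,P)$ be composed by $i$ and differ from his certificates. If $\alpha$ is
one of his codes, then $P\ne\Phi(\alpha,\cdot)$. Otherwise, let $Q$ be the monic
polynomial whose roots are his codes. Adding a multiple of $Q\otimes Q$ to $\Phi$
leaves his certificates unchanged and changes $\Phi(\alpha,\alpha)$. So
$\Phi(\alpha,\alpha)$ is conditionally normal with positive variance, and again
$P\ne\Phi(\alpha,\cdot)$ almost surely.

The test against a certificate with code $\alpha'$ then requires $\alpha'$ to be one
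of the finitely many roots of $P-\Phi(\alpha,\cdot)$. This has probability zero,
because the salt in $\alpha'$ is independent of $(\alpha,P,\Phi)$.
\end{proof}

\subsection{Ordinary contracts}

\begin{lemma}\label{lem:ord}
Let $G_j$ be ordinary and $r\in C(G_j)$. There are lotteries $f_{j,S}(m_S)$ on
$A_j^S$, with $X_j$-marginals $G_{j,S}(m_S)$, such that $r$-almost surely each
on-path lottery of $j$ is $f_{j,S}$ evaluated at the message coordinates. The row
of every message under $f_j$ lies in $D_{ij}(r)$.
\end{lemma}

\begin{proof}
Write $r$ as a limit of records of equilibria in which $j$ offers $G_j$. If $G_j$ is
finite, pass to a subsequence along which $j$'s lotteries converge to some $f_j$.
Under full commitment, let $f_j$ be given by $G_j$. In both cases $f_j$ is continuous
on a compact set of messages and the convergence is uniform. So the asserted identity
passes to the limit. The same is true for the anchors taken from the dense sequence,
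which occupy fixed positions. The row of any message is a uniform limit of the rows
of those anchors, and $D_{ij}(r)$ is closed.
\end{proof}

\subsection{The canonical contract}

A message in $G_j^C$ has the form of a certificate whose face is a claim $c_i$. Given
audience $S$, the contract draws $x_j$ from the $X_j$-marginal of the following
lottery.
\begin{enumerate}
\item If $S=\emptyset$, use the lottery common to all records in $C$. If $S=\{i\}$,
use $\solo(c_i)$.
\item If $|S|\ge2$ and all pairs pass, recover the secret $\zeta_{j,S}$ and use its
on-path lottery.
\item If $S=\{i,k\}$ and the pair fails, use $H_{ik}(c_i,c_k)$.
\item If $|S|\ge3$, exactly the pairs containing $i$ fail, and all others name $r$,
recover $\zeta_{j,T}$ for $T=S\setminus\{i\}$ and use $w(r,c_i)_T(\zeta_{j,T})$.
\end{enumerate}
In every other case it takes a fixed action.

\begin{proof}[Proof of Theorem~\ref{thm:tax}(b)]
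Fix $r\in\bigcap_jC_j$. The device draws $\omega\sim r$ and tells agent $i$ the value
of $\eta_i$. Independently for each canonical contract, it issues certificates with
report sets $\Theta_i$, faces $(r,\zeta_{j,i}(t))$ and secrets $\zeta_{j,T}(t_T)$, and
gives the key to principal $j$. Type $t$ chooses $e_i(t)$. He sends $\kappa_i(t)$ to a
canonical contract and the message coordinate of $\zeta_{j,i}(t)$ to an ordinary one.

A principal with an ordinary contract chooses $y_j$ according to $f_j$ in
Lemma~\ref{lem:ord}, conditional on $x_j$. A principal with a canonical contract checks
the messages against her key. If all pass, she draws $y_j$ from the on-path lottery,
conditional on $x_j$. If only $i$'s fails, she uses $w(r,c_i)_T(\zeta_{j,T})$ in the
same way, where $T=S\setminus\{i\}$. In all other cases, including an $x_j$ to which
her lottery gives probability zero, she picks any justifiable pair.

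The allocation is $z_r$. By Lemma~\ref{lem:cert}(b), on the path a principal learns no
more than her audience, the view, and $x_j$. So Lemma~\ref{lem:rec}(d) makes her
strategy optimal.

Given agent $i$'s signal, $\omega$ has law $r(\cdot\mid\eta_i)$ by
Lemma~\ref{lem:cert}(a). At a canonical contract, sending one of his certificates
amounts to a report. Any other message almost surely fails every test. It then produces
the row $w(r,c_i)$: use \eqref{short} when he has at most one partner, and rule 4
otherwise. At an ordinary contract every message produces a row in $D_{ij}(r)$. By
Lemma~\ref{lem:rec}(c), no combination of these options is profitable.
\end{proof}

\section{Proof of Theorem~\ref{thm:tax}(c)}\label{app:sparse}

For a function $g$ on $Z_{j,T}$, its \emph{smoothing} $\bar g$ is its conditional
expectation under $\rho^r_{j,T}$ given $(\zeta_{j,i})_{i\in T}$. Take $\bar g=g$ when
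$|T|\le1$. Let $\bar D_{ij}(r)$ be the set of smoothed rows from $D_{ij}(r)$. As
measures, these are marginals of the original rows. So $\bar D_{ij}$ is convex-valued
and has a compact graph.

\begin{lemma}[counting]\label{lem:count}
Let $|T_j\cap T_l|\le1$ for $j\ne l$. For each $j$ let $g_j$ be a real lottery
coordinate of $\beta_{j,T_j}(t^j)$, for some profile $t^j$. Then for every $r\in\R$ and
all bounded Borel $\phi_i$,
\[
\E_r\Bigl[\prod_jg_j\prod_i\phi_i(\eta_i)\Bigr]
=\E_r\Bigl[\prod_j\bar g_j\prod_i\phi_i(\eta_i)\Bigr].
\]
\end{lemma}

\begin{proof}
First let the $\phi_i$ be continuous with $|\phi_i|\le1$. Let $r$ be the record of an
equilibrium, and take $n$ so large that all $g_j$ are defined by stage $n$. Replace $g_j$
by $g_j^n$, one principal at a time.

At each replacement, fix the strategies of agents outside $T_j$. Every other factor then
depends on at most one member of $T_j$, so their product is a product of functions of
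single agents' strategies. Condition these on the messages $m_{ij}(t^j_i)$, whose laws
have densities at most $|\Theta_i|$ with respect to the message marginal of $\rho_{j,i}$.
By \eqref{reg}, the error is at most $|\Theta|/n$. Thus
\begin{equation}\label{cnt}
\Bigl|\E_r\Bigl[\Bigl(\prod_jg_j-\prod_jg_j^n\Bigr)\prod_i\phi_i\Bigr]\Bigr|
\le|J|\,|\Theta|/n .
\end{equation}

The left side is continuous in $r$. Indeed, $g^n_j$ is continuous in $r$ on label cells of
positive $\rho_{j,T_j}$-mass, and the probability of a cell is at most $|\Theta|$ times
that mass. So \eqref{cnt} holds on $\R$.

By martingale convergence, $g_j^n$ tends to the conditional expectation $g_j^\infty$ given
all labels. This gives the identity with $g_j^\infty$ in place of $\bar g_j$, and a
monotone class argument extends it to Borel $\phi_i$. The same argument applies to a single
factor $g_j$. In that case, let $\phi_i$ depend only on $\zeta_{j,i}(t_i^j)$ and average
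over $t^j$. This shows that $g_j^\infty=\bar g_j$.
\end{proof}

In a sparse environment, every term of an expected payoff has the form in
Lemma~\ref{lem:count}, both on the path and after a deviation to anchor rows. Now smooth all
lotteries. By the lemma, this leaves unchanged the allocation and the conditional gains
$\E_r[\Gamma\mid\eta_i]$ from anchor rows. It also leaves unchanged the inequalities in the
proof of Lemma~\ref{lem:rec}(d), for test functions of $(\zeta_{j,i})_{i\in S}$.

Smoothing is weak$^*$ continuous. So the proof of Lemma~\ref{lem:rec}(c) shows that no rows
from the sets $\bar D_{ij}(r)$ are profitable against smoothed play. Smoothed play depends
only on the $\eta_i$, which are independent. Agents can therefore draw them privately.

Let $\bar f_{j,S}$ be the smoothed on-path lottery. Call a claim \emph{$r$-regular} if it is
$(r,\xi)$ and the row
\[
o(r,\xi)=\bigl(\bar f_{j,T\cup\{i\}}(\cdot,\xi)\bigr)_T
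\]
lies in $\bar D_{ij}(r)$. For each $r\in C$, almost every $(r,\xi)$ is $r$-regular. To see
this, note that the $\zeta_{j,i}$ are independent under $\rho^r_{j,T\cup\{i\}}$. A weighted
average of $o(r,\cdot)$ is therefore obtained by integrating the unsmoothed on-path lottery
against continuous functions, and it is continuous in $r$. In the record of an equilibrium,
$o(r,\xi)$ is almost surely the row of a message, so the average lies in $\bar D_{ij}(r)$. The
closed graph and the averaging principle give the assertion for every $r$.

The canonical contract now takes claims as messages. Rule 1 is unchanged. If $|S|\ge2$ and all
claims are $r$-regular for one $r$, it uses $\bar f_{j,S}$. Otherwise, if $|S|=2$, it uses $H$.
If $|S|\ge3$ and all claims but $c_i$ are $r$-regular, it uses the smoothing of $w(r,c_i)$. In
other cases it takes a fixed action.

Given $r\in\bigcap_jC_j$, each agent draws $\eta_i$. Type $t$ chooses $e_i(t)$ and sends
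$(r,\zeta_{j,i}(t))$. A principal draws $y_j$, conditional on $x_j$, from $\bar f_{j,S}$ if all
claims are $r$-regular. She uses the smoothing of $w(r,c_i)$ if only $c_i$ is not, and otherwise
any justifiable pair. Ordinary contracts are handled by Lemma~\ref{lem:ord}. Their lotteries and
rows are functions of the message coordinates, so smoothing does not alter them.

An $r$-regular claim produces the row $o(r,\xi)$, and any other claim produces the smoothing of
$w(r,c_i)$. Thus every message produces a row in $\bar D_{ij}(r)$, and no agent gains by deviating.
Principals are obedient and the allocation is $z_r$. \qed

\section{Proof of Theorem~\ref{thm:exist}}\label{app:exist}

Let $\K_j$ be the Hausdorff closure of $\{C(G_j):G_j\text{ ordinary}\}$. It is a compact set of
menus. Let $\mathcal G_j$ consist of the ordinary contracts and the canonical contracts $G_j^C$ with
$C\in\K_j$. A canonical contract is posted together with its menu, so each element of $\mathcal G_j$
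has one assigned menu.

The menus of ordinary contracts intersect, by Glicksberg's theorem and Theorem~\ref{thm:tax}(a). By
compactness, $\bigcap_jC_j\ne\emptyset$ for every $C\in\K=\prod_j\K_j$. This intersection has a closed
graph, so
\[
\underline V_j(C)=\min\Bigl\{V_j(z_r):r\in\bigcap_lC_l\Bigr\}
\]
is lower semicontinuous and has a Borel minimizer.

Choose ordinary contracts $G_j^1,G_j^2,\dots$ whose menus are dense in $\K_j$. For each profile of them,
fix an uncorrelated continuation equilibrium and a record of it. Take a mixed Nash equilibrium of the
finite game in which each principal has her first $N$ contracts. Let $V_j^N$ be its payoffs and
$\lambda^N$ the joint law of the menus and the record.

Along a subsequence, $\lambda^N\to\lambda$ and $V_j^N\to V_j^*$. The marginal of $\lambda$ on $\K$ is a
product $\bigotimes_j\sigma_j$, and $r\in\bigcap_jC_j$ almost surely. Choose a Borel version of
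$\lambda(\cdot\mid C)$ that is supported on $\bigcap_jC_j$ for every $C$.

\paragraph{Deviations.}
For $p\le N$, contract $G_j^p$ earns at most $V^N_j$ in the $N$th game. By lower semicontinuity,
$\int\underline V_j(C(G_j^p),C_{-j})\,d\sigma_{-j}\le V_j^*$. Density, lower semicontinuity and Fatou's
lemma extend this to
\begin{equation}\label{dev}
\int\underline V_j(C_j,C_{-j})\,d\sigma_{-j}\le V_j^*\qquad\text{for every }C_j\in\K_j .
\end{equation}

\paragraph{Indifference.}
Every contract used in the $N$th equilibrium earns exactly $V_j^N$. Hence
$\int\phi(C_j)\,(V_j(z_r)-V_j^N)\,d\lambda^N=0$ for every continuous $\phi$, and the same holds in the
limit. So the Borel set
\[
B_j=\Bigl\{C_j:\ \iint V_j(z_r)\,\lambda(dr\mid C_j,C_{-j})\,d\sigma_{-j}=V_j^*\Bigr\}
\]
has $\sigma_j$-measure one.

\paragraph{The equilibrium.}
Consider a contract profile with menus $C$. If exactly one principal $j$ has $C_j\notin B_j$, select the
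Borel minimizer for $j$. Otherwise select the lottery $\lambda(\cdot\mid C)$. The selected allocation is
Borel in $C$. By Carath\'eodory's theorem it is a finite average of allocations $z_r$ with
$r\in\bigcap_jC_j$. By Theorem~\ref{thm:tax}, a continuation equilibrium induces it, and this equilibrium
is public in the sparse case.

Let $j$ draw $C_j\sim\sigma_j$ and offer $G_j^{C_j}$. Any contract with menu in $B_j$ earns $V_j^*$. Any
other earns at most $V_j^*$, by \eqref{dev}. This is a robust equilibrium, and its allocation is
$\int z_r\,d\lambda=\lim_N\int z_r\,d\lambda^N$. \qed

\section{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

A message in $G_j^*$ has the form of a certificate with a trivial face and secrets in $X_j\times Y_j$, for
any finite report sets. If all pairs pass, the contract takes the $x_j$ in the secret $s_I$. If exactly the
pairs containing $i$ fail, it takes the $x_j$ in $s_{I\setminus\{i\}}$. Otherwise it takes a fixed action.

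Fix $J'\subseteq J$ and ordinary contracts for the principals outside $J'$. Let $\tau_i$ be agent $i$'s type
together with any disclosures he receives from those contracts. It takes finitely many values. A
\emph{scheme} is a distribution, independent of $\tau$, over the following objects:
\begin{itemize}
\item for each agent, a rule $\gamma_i$ mapping $\tau_i$ to messages for the principals outside $J'$;
\item for each $l\notin J'$, a justifiable pure rule $\gamma_l$ for her discretionary action;
\item for each $j\in J'$, a plan $\pi_j$ on profiles of the $\tau_i$ with at most one blank.
\end{itemize}
A scheme must satisfy three conditions.
\begin{enumerate}
\item[(S1)] No agent, knowing $(\gamma_i,\tau_i)$, gains by changing his messages and sending arbitrary reports
or blanks to the principals in $J'$.
\item[(S2)] No $l\notin J'$, knowing $\gamma_l$, gains by changing it.
\item[(S3)] Each $j\in J'$ finds her discretionary action optimal given her star.
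\end{enumerate}
These are closed linear inequalities on a distribution over a compact metric space. For (S1), it suffices by
continuity to test constant deviations against continuous nonnegative functions of $\gamma_i$. So the schemes
form a compact set, and a polytope if the fixed contracts are finite. For $J'=J$ the conditions are \eqref{IC}
and \eqref{OB}.

\begin{lemma}\label{lem:scheme}
Whatever the principals in $J'$ offer, every continuation equilibrium allocation is induced by a scheme. Every
scheme's allocation arises in a continuation equilibrium when each $j\in J'$ offers $G_j^*$.
\end{lemma}

\begin{proof}
Take a continuation equilibrium. Regard all private randomization, and all disclosures by contracts in $J'$, as
part of the device. Given its draw, every player has a pure strategy, which defines the rules $\gamma$. Let a
blank stand for one fixed message. For each $j\in J'$ and each report profile, draw independently the pair that
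$j$ would end with if the agents sent the corresponding messages. This defines $\pi_j$.

Every deviation in (S1) and (S2) was available in the original game, on the basis of at least as much
information. For (S3), note that $j$ can simulate her blank entries from her own signals and the messages she
receives. Given her original information and her realized pair, these entries are independent of
$(\theta,a_{-j})$. So her action remains optimal given them, and hence given the star alone.

Conversely, let the device draw $(\gamma,\pi)$ and tell each player his or her own rule, if any. For each
$j\in J'$ it independently issues certificates with secrets $s_I(\tau)=\pi_j(\tau)$ and
$s_{I\setminus\{i\}}(\tau_{-i})=\pi_j(\varnothing,\tau_{-i})$. All other secrets are constant. This is possible
because $|I|-1\ge2$.

Agents send the certificates for their true $\tau_i$. Principal $j$ takes the $y_j$ in the secret that her
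contract uses, and any justifiable pair if there is none. By Lemma~\ref{lem:cert}, agents learn nothing from
their certificates, any other message acts as a blank, and $j$ learns exactly her star. So (S1)--(S3) give an
equilibrium.
\end{proof}

Part (a) of the theorem is the case $J'=J$. The case $J'=J\setminus\{j\}$ shows that $g_j(G_j)$ is a minimum over
schemes and is attained against $G^*_{-j}$. It is a linear program when $G_j$ is finite.

For part (b), take any robust equilibrium. Its allocation is an average of elements of $\Z$, so it lies in $\Z$.
An ordinary contract $G_j$ earns at least $g_j(G_j)$ against every realization of the rivals' contracts. Hence
$V_j\ge g_j$.

Conversely, let $z\in\Z$ satisfy these bounds. Give $j$ the ordinary contracts and $G^*_j$. Assign $z$ to the
profile $G^*$. Assign to $(G_j,G^*_{-j})$ a continuation equilibrium that pays $j$ exactly $g_j(G_j)$. Every other
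profile also has a continuation equilibrium: replace each $G_l^*$ by a one-message contract, apply Glicksberg's
theorem, and then apply Lemma~\ref{lem:scheme}. No deviation from $G^*$ is profitable.

Finally, choose ordinary contracts with $g_j(G_j^N)\to g_j$ for every $j$. The profile $G^N$ has a continuation
equilibrium. Its allocation $z^N$ lies in $\Z$ and satisfies $V_j(z^N)\ge g_j(G_j^N)$ for all $j$. Any limit point
of $z^N$ lies in the stated polytope, which is therefore nonempty. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Attar, A., E. Campioni, T. Mariotti, and A. Pavan (2025): ``Keeping the Agents in the Dark: Competing Mechanisms,
Private Disclosures, and the Revelation Principle,'' working paper.

Attar, A., E. Campioni, T. Mariotti, and G. Piaser (2021): ``Competing Mechanisms and Folk Theorems: Two
Examples,'' \emph{Games and Economic Behavior}, 125, 79--93.

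Attar, A., E. Campioni, and G. Piaser (2023): ``Equilibrium (non-)Existence in Games with Competing Principals,''
\emph{Economics Letters}, 222, 110932.

Bertsekas, D., and S. Shreve (1978): \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press.

Bester, H., and R. Strausz (2000): ``Imperfect Commitment and the Revelation Principle: The Multi-Agent Case,''
\emph{Economics Letters}, 69, 165--171.

Bester, H., and R. Strausz (2001): ``Contracting with Imperfect Commitment and the Revelation Principle: The Single
Agent Case,'' \emph{Econometrica}, 69, 1077--1098.

Bester, H., and R. Strausz (2007): ``Contracting with Imperfect Commitment and Noisy Communication,''
\emph{Journal of Economic Theory}, 136, 236--259.

Blom, R. (1985): ``An Optimal Class of Symmetric Key Generation Systems,'' \emph{Proceedings of EUROCRYPT 84}.

Carmona, G., and J. Fajardo (2009): ``Existence of Equilibrium in Common Agency Games with Adverse Selection,''
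\emph{Games and Economic Behavior}, 66, 749--760.

Doval, L., and V. Skreta (2022): ``Mechanism Design with Limited Commitment,'' \emph{Econometrica}, 90, 1463--1500.

Epstein, L., and M. Peters (1999): ``A Revelation Principle for Competing Mechanisms,'' \emph{Journal of Economic
Theory}, 88, 119--160.

Feige, U., J. Kilian, and M. Naor (1994): ``A Minimal Model for Secure Computation,'' \emph{Proceedings of STOC}.

Forges, F. (1990): ``Universal Mechanisms,'' \emph{Econometrica}, 58, 1341--1364.

Frieze, A., and R. Kannan (1999): ``Quick Approximation to Matrices and Applications,'' \emph{Combinatorica}, 19,
175--220.

Glicksberg, I. (1952): ``A Further Generalization of the Kakutani Fixed Point Theorem, with Application to Nash
Equilibrium Points,'' \emph{Proceedings of the American Mathematical Society}, 3, 170--174.

Halevi, S., Y. Lindell, and B. Pinkas (2011): ``Secure Computation on the Web: Computing without Simultaneous
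Interaction,'' \emph{Proceedings of CRYPTO}.

Han, S. (2023): ``Robust Equilibria in General Competing Mechanism Games,'' arXiv:2109.13177.

Han, S., and S. Xiong (2026): ``Contracting with Imperfect Commitment: Minimal Canonical Contracts,''
arXiv:2605.19884.

Kohayakawa, Y., B. Nagle, V. R\"odl, and M. Schacht (2010): ``Weak Hypergraph Regularity and Linear Hypergraphs,''
\emph{Journal of Combinatorial Theory B}, 100, 151--160.

Lov\'asz, L., and B. Szegedy (2006): ``Limits of Dense Graph Sequences,'' \emph{Journal of Combinatorial Theory B},
96, 933--957.

Martimort, D., and L. Stole (2002): ``The Revelation and Delegation Principles in Common Agency Games,''
\emph{Econometrica}, 70, 1659--1673.

McAfee, R. P. (1993): ``Mechanism Design by Competing Sellers,'' \emph{Econometrica}, 61, 1281--1312.

Myerson, R. (1982): ``Optimal Coordination Mechanisms in Generalized Principal--Agent Problems,'' \emph{Journal of
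Mathematical Economics}, 10, 67--81.

Peters, M. (2001): ``Common Agency and the Revelation Principle,'' \emph{Econometrica}, 69, 1349--1372.

Peters, M., and C. Troncoso-Valverde (2013): ``A Folk Theorem for Competing Mechanisms,'' \emph{Journal of Economic
Theory}, 148, 953--973.

Roberson, B. (2026): ``Interacting Principal-Agent Games,'' arXiv:2602.20281.

Simon, L., and W. Zame (1990): ``Discontinuous Games and Endogenous Sharing Rules,'' \emph{Econometrica}, 58,
861--872.

Vida, P., and F. Forges (2013): ``Implementation of Communication Equilibria by Correlated Cheap Talk: The Two-Player
Case,'' \emph{Theoretical Economics}, 8, 95--123.

Yamashita, T. (2010): ``Mechanism Games with Multiple Principals and Three or More Agents,'' \emph{Econometrica}, 78,
791--801.
\endgroup

\end{document}
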